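\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{tikz}

\newcommand\lan{\mathcal L}
\newcommand\perms{\mathcal P}
\newcommand\occ{\operatorname{int}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\title[One infinite stack and finite storage]{Permutations generated by one infinite stack and any finite storage are algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every $k$, the permutations generated by a stack of depth $k$ and an infinite stack in series are encoded bijectively by a deterministic context-free language, using three letters per entry. Their generating function is therefore algebraic. We also show that the number of length $n$ is
\[
C_k\,\gamma_k^{\,n}\,n^{-3/2}\left(1+O(n^{-1})\right),
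\]
where $\gamma_k$ increases strictly to the growth rate of two infinite stacks in series. The case $k=2$ is due to Elder, Lee and Rechnitzer. Algebraicity and the asymptotic form hold for every token passing network with one infinite stack, and for all of Atkinson's $(r,s)$-stacks, which answers a question of Vatter. Algebraicity extends further to every set of permutations of bounded tree-width that is definable in monadic second-order logic, and so to every finitely based class of bounded tree-width.
\end{abstract}
\maketitle

\section{Introduction}

A permutation $\pi=\pi_1\pi_2\dots\pi_n$ {\em contains} a permutation $\sigma$ if some subsequence of $\pi$ has its entries in the same relative order as $\sigma$, and {\em avoids} $\sigma$ otherwise. For instance $35142$ contains $312$, by way of $514$, and avoids $123$. A set of permutations closed downwards under containment is a {\em class}, and the minimal permutations outside a class form its {\em basis}.

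Many classes come from devices that rearrange the sequence $12\dots n$. One infinite stack generates the class with basis $\{312\}$, which has the Catalan generating function \cite{Knuth}. For two infinite stacks in series, membership can be tested in polynomial time \cite{PR} and there are bounds on the growth rate \cite{AAL}, but the enumeration is open.

Between these lie the classes $\perms_k$ generated by a stack of depth $k$ followed by an infinite stack. Elder \cite{Elder} found a basis of 20 permutations for $\perms_2$. Elder, Lee and Rechnitzer \cite{ELR} put $\perms_2$ in bijection with a deterministic context-free language. They computed its algebraic generating function, whose coefficients grow like a constant times $(2+2\sqrt5)^nn^{-3/2}$. For $k\geq3$, Elder and Goh \cite{EG} proved that the basis of $\perms_k$ is infinite. To our knowledge none of these larger classes has been shown to be algebraic.

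Two other families of devices raise the same problem. Atkinson, Livesey and Tulley \cite{ALT} encoded the output of any {\em finite} token passing network by a regular language, and Albert, Atkinson and Ru\v{s}kuc \cite{AAR} asked how such methods might extend to context-free encodings. Atkinson \cite{Atkinson} introduced the $(r,s)$-stack, which can push into any of its top $r$ positions and pop from any of its top $s$, and he solved the cases $r=1$ and $s=1$. Vatter \cite[Question 5.12]{Vatter} recently asked whether the generating function is algebraic for all $r$ and $s$.

In this article we treat these devices together, as {\em machines} that keep their tokens in one pile and shuffle a bounded number at the top under finite-state control. Our results are as follows.
\begin{enumerate}
\item The permutations generated by any machine are in bijection with a deterministic context-free language, and have an algebraic generating function (Theorems~\ref{thm:bijection} and~\ref{thm:gfun}). This covers every $\perms_k$, every token passing network with one infinite stack, and every $(r,s)$-stack. The basis of each of these classes also has an algebraic generating function, and one can decide whether it is finite (Corollary~\ref{cor:basis}).
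\item Each of these classes has $C\gamma^nn^{-3/2}(1+O(n^{-1}))$ members of length $n$ (Theorem~\ref{thm:asym}). The growth rates of the $\perms_k$ increase strictly to that of two infinite stacks (Corollary~\ref{cor:rates}).
\item More generally than (1), every set of permutations that has bounded tree-width and is definable in monadic second-order logic has an algebraic generating function (Theorem~\ref{thm:tw}).
\end{enumerate}

The difficulty in (1) is that many sequences of moves generate the same permutation. In \cite{ELR} one of them is selected using three rewriting rules that are particular to depth 2. We prove instead that every sequence of moves keeps within a bounded distance of a schedule determined by the permutation alone. This lets a logical formula range over all of them and select the least. The procedure is effective, but the automata it produces are very large, and we give no closed form for $k\geq 3$.

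\section{Acknowledgements}

The route from a pushdown automaton to the generating function, and the idea of releasing tokens as early as possible, are taken from \cite{ELR}. Selecting the least of several words that stay close together is a standard device for automatic groups \cite{Epstein}. Braunfeld \cite{Braunfeld} used monadic second-order logic to compute bases and generating functions of geometric grid classes, and Jel\'inek and Opler \cite{JO} studied this logic on permutations of bounded tree-width. Theorem~\ref{thm:tw} rests on work of Boja\'nczyk and Pilipczuk \cite{BP}. Canonical decompositions checked by a formula were also used by Zou et al.\ \cite{Zou}, in an algorithm for counting labelled graphs. Section~\ref{sec:asym} borrows two ideas from statistical mechanics: bounding an exponent by a differential inequality, as in \cite{DFJ}, and Kesten's pattern theorem \cite{Kesten}.

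\section{Comparing runs}\label{sec:runs}

All permutations are taken to be nonempty, so generating functions have no constant term. A device sorts $\pi$ exactly when it generates $\pi^{-1}$, so the counts for sorting and generating agree.

\begin{defn}[Machine]
A {\em machine} $M$ of {\em width} $b\geq1$ is a deterministic finite automaton, with state set $Q$, whose alphabet is divided into {\em push}, {\em pop} and {\em idle} letters. Each transition carries a permutation of $\{1,\dots,d\}$ for some $0\leq d\leq b$. The machine acts on a {\em pile} of tokens, initially empty. On reading a letter it does the following, in order:
\begin{enumerate}
\item for a push letter, it puts the next of the tokens $1,2,3,\dots$ on top of the pile;
\item it rearranges the top $d$ tokens by the permutation on the transition;
\item for a pop letter, it moves the top token to the output.
\end{enumerate}
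A {\em run} is an accepted word, containing a push letter, in which every step finds enough tokens and the pile ends empty. The set of permutations output by runs is $\perms(M)$.
\end{defn}

Consider a stack $A$ of depth $k$ followed by an infinite stack $B$. As in \cite{ELR}, the letters $\rho,\lambda,\mu$ move a token from the input to $A$, from $A$ to $B$, and from $B$ to the output. Form the pile by placing the contents of $A$ on those of $B$, as in Figure~\ref{fig:pile}, and let the state be the number $j$ of tokens in $A$. Then $\rho$ is a push letter, $\lambda$ is an idle letter that sinks the top token to depth $j$, and $\mu$ is a pop letter that first lifts the token at depth $j+1$ to the top. So $\perms_k=\perms(M)$ for a machine of width $k+1$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.8]
\draw[very thick] (0,3) -- (0,0) -- (1,0) -- (1,3);
\draw[very thick] (2,3) -- (2,1.5) -- (3,1.5) -- (3,3);
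\node at (0.5,-0.4) {$B$};
\node at (2.5,1.1) {$A$};
\node at (0.5,0.3) {$1$};
\node at (0.5,0.8) {$2$};
\node at (0.5,1.3) {$4$};
\node at (2.5,1.8) {$3$};
\node at (2.5,2.3) {$5$};
\draw[->] (4,1.5) -- (5.5,1.5);
\draw[very thick] (6.5,3) -- (6.5,0) -- (7.5,0) -- (7.5,3);
\draw[dotted] (6.5,1.55) -- (7.5,1.55);
\node at (7,-0.4) {pile};
\node at (7,0.3) {$1$};
\node at (7,0.8) {$2$};
\node at (7,1.3) {$4$};
\node at (7,1.8) {$3$};
\node at (7,2.3) {$5$};
\end{tikzpicture}
\caption{The two stacks and the pile after $\rho\lambda\rho\lambda\rho\rho\lambda\rho$.}
\label{fig:pile}
\end{figure}

Now fix a machine $M$ of width $b$. If a token has at least $b$ tokens above it, then step (2) changes neither its position nor the set of tokens above it.

\begin{lem}\label{lem:overlap}
Let $V$ and $U$ be sets of $b+1$ and $b$ tokens respectively. Suppose that in some run, each token of $V$ enters before and leaves before each token of $U$. Then the pile never contains all of $V\cup U$. In particular it never contains more than $2b$ entries of an increasing subsequence of the permutation generated.
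\end{lem}
\begin{proof}
Suppose the pile contains $V\cup U$ at a moment $T$. Just before the first token of $U$ enters, all of $V$ is in the pile. Let $v$ be its lowest member at that point. The other $b$ members lie above $v$ and none leaves before $T$. Hence $v$ does not move before $T$, and at $T$ all of $U$ lies above it. These $b$ tokens then stay above $v$ until one of them leaves. But $v$ has to leave first, a contradiction.
\end{proof}

Put $m=|Q|\,b!$ and call a word {\em reduced} if it has no more than $m$ consecutive idle letters. A string of idle letters changes only the state and the order of the top $b$ tokens, so a longer string has a factor that can be deleted without effect. Every permutation in $\perms(M)$ therefore has a reduced run.

A reduced word $w$ with $2n$ non-idle letters factors uniquely as $w_1\dots w_{2n}$, where each {\em block} $w_t$ has exactly one non-idle letter, and ends with it if $t<2n$. All blocks come from a finite set $\Delta$. Let $i_w(t)$ and $j_w(t)$ be the numbers of push and pop letters in $w_1\dots w_t$.

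\begin{defn}[Eager schedule]
The {\em events} of a permutation $\pi$ of length $n$ are the symbols $x^+$ and $x^-$ for $1\leq x\leq n$, standing for the entry and exit of token $x$. The {\em eager schedule} orders them as follows: for $j=1,\dots,n$ in turn, all tokens $x\leq\pi_j$ that have not yet entered do so in increasing order, and then $\pi_j$ leaves. Let $i_\pi(t)$ and $j_\pi(t)$ be the numbers of entries and exits among the first $t$ events.
\end{defn}

For example, the eager schedule of $213$ is $1^+2^+2^-1^-3^+3^-$. A machine may be unable to follow this schedule, but it cannot stray far from it.

\begin{lem}\label{lem:lag}
If a reduced run $w$ generates $\pi$, then $0\leq i_w(t)-i_\pi(t)\leq b$ for all $t$.
\end{lem}
\begin{proof}
Since $i_w(t)+j_w(t)=t=i_\pi(t)+j_\pi(t)$, we may put
\[e=i_w(t)-i_\pi(t)=j_\pi(t)-j_w(t).\]
Suppose $e<0$. In the eager schedule the token $i_\pi(t)$ enters before the exit numbered $j_\pi(t)+1$, so one of the first $j_\pi(t)+1$ entries of $\pi$ is at least $i_\pi(t)$. The prefix $w_1\dots w_t$ outputs that entry, so $i_w(t)\geq i_\pi(t)$, a contradiction.

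Thus $e\geq0$. Let $V=\{\pi_j: j_w(t)<j\leq j_\pi(t)\}$ and $U=\{x: i_\pi(t)<x\leq i_w(t)\}$, two sets of size $e$. The first $j_\pi(t)$ entries of $\pi$ are all at most $i_\pi(t)$. So each token of $V$ is smaller than, and to the left of, each token of $U$. Both sets are in the pile after $w_1\dots w_t$, and Lemma~\ref{lem:overlap} gives $e\leq b$.
\end{proof}

\subsection{Related devices}\label{sub:devices}

By a {\em network} we mean a finite directed graph in which one vertex is an infinite stack and each of the others, the {\em cells}, holds at most one token. Tokens come in one at a time at a specified {\em entry} vertex, pass along edges, and go out at a specified {\em exit} vertex. Only the top token can leave the stack. We assume the stack is usable, meaning that it is reachable from the entry and the exit is reachable from it.

A network with $b-1$ cells is a machine of width $b$. The state is the set of occupied cells, and the pile lists their tokens in a fixed order, followed by the contents of the stack. Each edge is an idle letter. The class $\perms_k$ comes from a network: take a path of $k$ cells with edges in both directions, let the first cell be the entry, and join it to the stack, which is the exit.

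An $(r,s)$-stack is a one-state machine of width $\max(r,s)$, with $r$ push letters and $s$ pop letters.

For both kinds of device, ignoring one token turns a valid sequence of moves into another, so $\perms(M)$ is a class. For a general machine it need not be.

\section{Building a pushdown automaton}\label{sec:pda}

In this section we select one run for each permutation, and show that a deterministic pushdown automaton accepts exactly the selected runs. We describe the automaton in monadic second-order logic (MSO), which allows quantifiers over elements and over sets of elements.

A permutation $\pi$ is regarded as its set of tokens with two linear orders: the usual order $<$, and $x\prec y$ if $x$ is to the left of $y$ in $\pi$. A word is {\em balanced} if its push and pop letters match up like opening and closing brackets. A balanced word is regarded as its set of positions, with their order, their letters and this matching. We use three standard facts.

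\begin{enumerate}
\item[(F1)] A {\em visibly pushdown automaton} pushes one symbol on each push letter, reads and pops one symbol on each pop letter, and makes no other use of its stack. A set of balanced words is accepted by such an automaton if and only if it is defined by an MSO sentence. The automaton can be taken deterministic, and the translations are effective \cite{AM}.
\item[(F2)] A {\em transduction} takes a structure together with a tuple $Z$ of subsets satisfying a given MSO formula. It makes a fixed number of copies of the domain, and specifies a new structure on some of the copied elements by MSO formulas. We say that the new structure is {\em definable} from the old one and $Z$. Transductions are closed under composition, and an MSO formula about the new structure can be effectively rewritten as one about the old structure and $Z$ \cite[Theorems 1.39 and 1.40]{CE}.
\item[(F3)] On a linearly ordered domain, the tuples of subsets of a given length are linearly ordered by an MSO formula: take the first coordinate in which two tuples differ, and ask which set contains the least element of the symmetric difference. So ``$Z$ is the least tuple satisfying $\psi$'' is MSO whenever $\psi$ is.
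\end{enumerate}

\begin{lem}\label{lem:track}
There are MSO formulas on balanced words expressing ``$w$ is a run of $M$'' and ``the token that enters at position $p$ leaves at position $q$''. The permutation generated by a run is definable from the run, with the push positions as its tokens.
\end{lem}
\begin{proof}
Mark the positions $p$ and $q$ in $w$. Put $b$ blanks under the pile, and remember of each token only whether it entered at $p$. A visibly pushdown automaton can hold the state of $M$ and the top $b$ symbols of this padded pile in its finite control, and the other symbols on its stack. Each push letter sends one symbol from the control to the stack, and each pop letter brings one back. The automaton checks that $M$ accepts, that no step involves a blank, and (for the second formula) that the marked token leaves at $q$. Now apply (F1). The order $<$ is that of the push positions, and $\prec$ compares the positions at which their tokens leave.
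\end{proof}

Next we go the other way, and describe runs inside the permutation. Let $\pi$ have length $n$. Its eager schedule is definable from $\pi$: entries are ordered by $<$, exits by $\prec$, and $x^+$ precedes $y^-$ exactly when $x\leq y'$ for some $y'\preceq y$. We identify $t\in\{1,\dots,2n\}$ with the $t$-th event of this schedule.

\begin{defn}[Code]
A {\em code} on $\pi$ assigns a pair $(w_t,e_t)\in\Delta\times\{0,\dots,b\}$ to each $t\in\{1,\dots,2n\}$. It is {\em valid} if $w_1,\dots,w_{2n}$ are the blocks of a reduced run $w$ generating $\pi$, and $e_t=i_w(t)-i_\pi(t)$ for all $t$.
\end{defn}

A code colours the events with finitely many colours, so it is given by a tuple $Z$ of sets of tokens. By Lemma~\ref{lem:lag}, the valid codes on $\pi$ correspond bijectively to the reduced runs generating $\pi$.

The {\em trace} of such a run is the order in which it performs the events of $\pi$, with each event labelled by the block that performs it. Clearly the trace determines the run.

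\begin{prop}\label{prop:valid}
There is an MSO formula on permutations saying that $Z$ is a valid code. The trace of the corresponding run is definable from $\pi$ and $Z$.
\end{prop}
\begin{proof}
Given a code, put $w=w_1\dots w_{2n}$ and $e_0=0$. We impose three conditions.

\smallskip
\noindent\textbf{Condition 1.} The word $w_t$ ends in its non-idle letter for $t<2n$, we have $e_{2n}=0$, and for all $t$
\[
e_t-e_{t-1}=[\,w_t\text{ has a push letter}\,]-[\,\text{event }t\text{ is an entry}\,],
\]
where $[\cdot]$ is $1$ or $0$ as the statement is true or false.
\smallskip

This is a first-order condition. It implies that $w$ is reduced with blocks $w_t$, that
\[i_w(t)=i_\pi(t)+e_t,\qquad j_w(t)=j_\pi(t)-e_t,\]
and that $w$ has $n$ push letters. Define
\[
X_t=\{1,\dots,i_w(t)\}\setminus\{\pi_1,\dots,\pi_{j_w(t)}\}.
\]
The first set on the right consists of the tokens that have entered by event $t$, together with the next $e_t$ in the order $<$. The second consists of the tokens that have left by event $t$, without the last $e_t$ in the order $\prec$. As $e_t\leq b$, the relation $x\in X_t$ is definable. As $e_t\geq0$, the second set lies in the first. So $|X_t|=i_w(t)-j_w(t)$ and $w$ is balanced. Moreover $X_t$ is obtained from $X_{t-1}$ by adding $i_w(t)$ if $w_t$ is a push block, and by removing $\pi_{j_w(t)}$ if it is a pop block.

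\smallskip
\noindent\textbf{Condition 2.} For each push block $w_s$ there is some $t>s$ with
\begin{equation}\label{eq:match}
|X_{s-1}\setminus X_t|=|X_t\setminus X_{s-1}|\leq b,
\end{equation}
and pairing $s$ with the least such $t$ gives a non-crossing perfect matching between the push blocks and the pop blocks.
\smallskip

The sizes in \eqref{eq:match} are bounded, so this too is expressible. The bracket matching is the only non-crossing perfect matching of push letters with later pop letters. So under Conditions 1 and 2 the word $w$, including its matching, is definable from $\pi$ and $Z$. By Lemma~\ref{lem:track} and (F2) we can then express the following.

\smallskip
\noindent\textbf{Condition 3.} The word $w$ is a run, and whenever the token entering in $w_s$ leaves in $w_t$, we have $X_s\setminus X_{s-1}=X_{t-1}\setminus X_t$.
\smallskip

The last equation reads $i_w(s)=\pi_{j_w(t)}$, so it says that $w$ outputs $\pi$. Thus the three conditions imply that the code is valid.

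Conversely, a valid code clearly satisfies Conditions 1 and 3, and $X_t$ is the set of tokens in the pile after $w_1\dots w_t$. Suppose the bracket matching pairs the push block $w_s$ with $w_t$, and let $h=|X_{s-1}|=|X_t|$. The pile has height at least $h$ while $w_s\dots w_t$ is read, so its bottom $\max(h-b,0)$ tokens are untouched. This gives \eqref{eq:match}. For $s<t'<t$ we have $|X_{t'}|>h$, so \eqref{eq:match} fails for $t'$. Hence Condition 2 holds.

Finally, the block $w_t$ performs $x^+$ if $X_t\setminus X_{t-1}=\{x\}$, and $x^-$ if $X_{t-1}\setminus X_t=\{x\}$. So the trace is definable.
\end{proof}

In particular $\perms(M)$ is defined by the MSO sentence ``there is a valid code''.

\begin{defn}[$\lan(M,\varphi)$]
The {\em canonical run} of $\pi\in\perms(M)$ is the run given by the least valid code on $\pi$, in the order of {\rm(F3)}. For an MSO sentence $\varphi$, the language $\lan(M,\varphi)$ consists of the canonical runs of those $\pi\in\perms(M)$ that satisfy $\varphi$.
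\end{defn}

\begin{thm}\label{thm:bijection}
The language $\lan(M,\varphi)$ is in bijection with the set of permutations in $\perms(M)$ satisfying $\varphi$. It is accepted by a deterministic visibly pushdown automaton, which can be computed from $M$ and $\varphi$.

In particular, for each $k$ there is a deterministic context-free language over $\{\rho,\lambda,\mu\}$ whose words of length $3n$ correspond bijectively to the permutations of length $n$ in $\perms_k$.
\end{thm}
\begin{proof}
Each permutation in $\perms(M)$ has exactly one canonical run, which gives the bijection. A balanced word $w$ lies in $\lan(M,\varphi)$ if and only if
\begin{enumerate}
\item $w$ is a reduced run,
\item the permutation $\pi$ that it generates satisfies $\varphi$, and
\item the run given by the least valid code on $\pi$ has the same trace as $w$.
\end{enumerate}
By Lemma~\ref{lem:track}, statement (1) is MSO, and $\pi$ is definable on the push positions of $w$. So (2) is MSO by (F2). The events of $\pi$ are two copies of the push positions. The trace of $w$ is definable on this set by Lemma~\ref{lem:track}, because blocks have bounded length. The trace given by the least valid code is definable on the same set by Proposition~\ref{prop:valid}, (F2) and (F3). Statement (3) says that these two orders and these two labellings agree, so it is MSO as well. Now apply (F1).

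For the last claim, take the machine for $\perms_k$ from Section~\ref{sec:runs} and a sentence $\varphi$ that is always true. Each token accounts for one $\rho$, one $\lambda$ and one $\mu$.
\end{proof}

\section{Deriving the generating function}\label{sec:gf}

A {\em positive system} is a finite system of equations $y_i=z\,\Phi_i(y_1,\dots,y_l)$, where the $\Phi_i$ are polynomials with nonnegative real coefficients. It has a unique power series solution, which has nonnegative coefficients and converges near $0$. We say that a series {\em solves} the system if it is one of the $y_i$. Any nonnegative linear combination of the $y_i$ can be adjoined as a further unknown. When the coefficients are integers, each $y_i$ is algebraic over $\mathbb Q(z)$ \cite[VII.6]{FS}, and a polynomial equation for it can be computed \cite{Panholzer}.

\begin{thm}\label{thm:gfun}
Let $M$ be a machine, and let $\mathcal C$ be the set of permutations in $\perms(M)$ that satisfy a given MSO sentence $\varphi$.
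\begin{enumerate}
\item The series $\sum_{\pi\in\mathcal C}z^{|\pi|}$ solves a computable positive system with integer coefficients, so it is algebraic. In particular the classes $\perms_k$, and the classes generated by networks and by $(r,s)$-stacks, have algebraic generating functions.
\item Let $\psi(x)$ be an MSO formula, let $\#\psi(\pi)$ be the number of tokens of $\pi$ satisfying it, and let $\theta>0$. Then $\sum_{\pi\in\mathcal C}\theta^{\#\psi(\pi)}z^{|\pi|}$ solves a positive system.
\end{enumerate}
\end{thm}
\begin{proof}
Take the deterministic automaton of Theorem~\ref{thm:bijection}. Reading a balanced word leaves its stack unchanged, and the state reached does not depend on the stack. Let $N_{pq}$ be the number of words of at most $m$ idle letters that lead from state $p$ to state $q$. Call a word {\em tight} if it is reduced and balanced, begins with a push letter and ends with a pop letter. Let $Y_{pq}$ count the tight words leading from $p$ to $q$, with weight $z$ for each push letter.

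A tight word is uniquely $a\,u\,a'v$, where $a$ and $a'$ are matched letters. Here $u$ is an idle word, or a tight word with an idle word on each side. The word $v$ is empty, or an idle word followed by a tight word. The idle words have length between $0$ and $m$. Since the automaton is deterministic,
\[
Y_{pq}=z\sum (N+NYN)_{p'p''}\,(I+NY)_{q'q},
\]
where the sum is over all pairs of a transition $p\to p'$ that pushes a symbol and a transition $p''\to q'$ that pops the same symbol. This is a positive system. The required series is the sum of the $(NYN)_{pq}$ with $p$ initial and $q$ accepting, which proves (1).

For (2), mark in each canonical run the push letters of the tokens that satisfy $\psi$. The marked language is MSO definable by Lemma~\ref{lem:track} and (F2). Apply (F1) and repeat the argument, giving each marked letter an extra factor $\theta$.
\end{proof}

Avoiding a given pattern is a first-order property, so the theorem also applies to every subclass obtained by forbidding finitely many further patterns. It applies to the infinite bases of \cite{EG} as well.

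\begin{cor}\label{cor:basis}
If $\perms(M)$ is a class, then its basis has an algebraic generating function, and it is decidable from $M$ whether the basis is finite.
\end{cor}
\begin{proof}
A permutation is in the basis when it is not in $\perms(M)$ but each of its proper nonempty subpermutations is. By Proposition~\ref{prop:valid} this is an MSO sentence $\varphi$.

Let $M'$ be the one-state machine of width $b+1$ that has a letter of each type for every rearrangement of at most $b+1$ tokens. It generates the permutation $1$. If $\beta$ is a longer basis element, take a run of $M$ for $\beta$ with its entry $1$ deleted. The machine $M'$ can push token $1$ and then imitate this run, returning token $1$ to the top after each move until it is due to leave. So the basis lies in $\perms(M')$. Apply Theorems~\ref{thm:bijection} and~\ref{thm:gfun} to $M'$ and $\varphi$, and recall that finiteness of a context-free language is decidable.
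\end{proof}

\subsection{Permutations of bounded tree-width}

Choosing a least description also works when there is no machine. Let $G_\pi$ be the graph on the tokens of $\pi$ in which two tokens are adjacent if they are consecutive in $<$ or in $\prec$. It is connected, with degrees at most $4$. The {\em tree-width} of $\pi$ is that of $G_\pi$ \cite{AR}.

We use the following theorem of Boja\'nczyk and Pilipczuk \cite{BP}. For each $k$ there are a number $K$ and a transduction, acting on the vertex--edge incidence structure of a graph $G$, such that every output is a rooted tree decomposition of $G$ with bags of size at most $K$, and there is at least one output if $G$ has tree-width at most $k$. (The decomposition is allowed to be a forest.)

\begin{thm}\label{thm:tw}
Every MSO definable set $\mathcal C$ of permutations of bounded tree-width has an algebraic generating function. In particular, so does every finitely based class of bounded tree-width.
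\end{thm}
\begin{proof}
The incidence structure of $G_\pi$ is definable from $\pi$. Compose this with the transduction above, and take the least admissible tuple $Z$. By (F2) and (F3), this assigns to each $\pi\in\mathcal C$ one tree decomposition, with bags of size at most $K$, that is definable from $\pi$ alone. We convert it to a labelled plane tree $T(\pi)$ whose nodes are the tokens.

Let $\operatorname{top}(x)$ be the highest node of the decomposition whose bag contains $x$. Declare $x$ a proper ancestor of $y$ if $\operatorname{top}(x)$ is a proper ancestor of $\operatorname{top}(y)$, or if $\operatorname{top}(x)=\operatorname{top}(y)$ and $x<y$. This is a forest order. The ends of an edge share a bag, so they are comparable. As $G_\pi$ is connected, the forest is a tree.

Let $S(y)$ be the set of proper ancestors of $y$ that have a neighbour in the subtree rooted at $y$. If $x\in S(y)$, then $x$ lies in a bag at or above $\operatorname{top}(y)$, and also in a bag at or below it. So $x$ lies in the bag of $\operatorname{top}(y)$, as does $y$, and therefore $|S(y)|\leq K-1$. By connectivity, the subtree at each child of $y$ sends an edge to $S(y)\cup\{y\}$. Hence $y$ has at most $4K$ children. Order them by $<$.

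Working down from the root, give $y$ the least colour in $\{1,\dots,K\}$ that is not used on $S(y)$. Exactly one colouring satisfies this rule, so it is definable. Suppose $x$ is both an ancestor and a neighbour of $y$. Then $x\in S(y')$ for every $y'\neq x$ on the path from $x$ to $y$, so $x$ is the nearest ancestor of $y$ with its colour. Label $y$ with its own colour and four further symbols, one each for its predecessor and its successor in $<$ and in $\prec$. The symbol is the colour of that token if it exists and is an ancestor of $y$, and is blank otherwise. This completes $T(\pi)$, which is definable from $\pi$.

By the nearest ancestor property, fixed MSO formulas recover both successor relations from $T(\pi)$, and hence recover $<$ and $\prec$. So $\pi\mapsto T(\pi)$ is injective. Now take any labelled plane tree $T$ with at most $4K$ children per node. It has the form $T(\pi)$ with $\pi\in\mathcal C$ if and only if
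\begin{enumerate}
\item these formulas define two linear orders on its nodes,
\item the resulting permutation $\pi$ lies in $\mathcal C$, and
\item the ancestor relation, sibling order and labels of $T(\pi)$, which are defined on the same nodes, coincide with those of $T$.
\end{enumerate}
By (F2) this is an MSO property of $T$. By the theorem of Thatcher and Wright \cite{TW}, the trees with an MSO property are those accepted by some deterministic bottom-up finite tree automaton. Let $y_q$ count the trees that evaluate to state $q$, by number of nodes. Then $y_q=z\sum y_{q_1}\cdots y_{q_d}$, summed over the root labels and lists of child states that give $q$. This is a positive system with integer coefficients, and the generating function of $\mathcal C$ is the sum of the $y_q$ over accepting states.
\end{proof}

Graphs obtained from trees by a fixed transduction have bounded clique-width, and so bounded tree-width if their degrees are bounded \cite{CE}. Balanced words are definable from trees, so by Lemma~\ref{lem:track} and Proposition~\ref{prop:valid} every $\perms(M)$ satisfies the hypotheses of Theorem~\ref{thm:tw}. So do the classes with finitely many simple permutations, which Albert and Atkinson \cite{AA} showed to be finitely based and algebraic, since their members are definable from their substitution decomposition trees.

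\section{Finding the asymptotic growth}\label{sec:asym}

Algebraicity does not by itself give the factor $n^{-3/2}$. Our systems need not be strongly connected, so other exponents and periodic behaviour have to be excluded. We start with a fact in the spirit of the Drmota--Lalley--Woods theorem \cite[VII.6]{FS}. Banderier and Drmota \cite{BD} classify the singularities of positive systems in general, and we include a proof of just what we need.

\begin{lem}\label{lem:analytic}
Let $y_1$ solve a positive system and have radius of convergence $R<\infty$. Put $\xi=\sqrt{R-z}$.
\begin{enumerate}
\item As $z\uparrow R$ we have $y_1'(z)\to\infty$.
\item If $y_1'(z)=O(1/\xi)$ as $z\uparrow R$, then near $R$ the function $y_1$ is a convergent power series in $\xi$ with nonzero linear term.
\end{enumerate}
\end{lem}
\begin{proof}
Discard the unknowns that are identically zero. Draw an arrow $i\to j$ if $y_j$ occurs in $\Phi_i$, and discard the unknowns not reachable from $1$. Each remaining $y_j$ satisfies $cz^dy_j\leq y_1$ coefficientwise, for some $c>0$ and $d\geq0$. So it has radius at least $R$, and $y_j'=O(y_1')$ as $z\uparrow R$. Differentiating the system gives
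\[
y'=y/z+Jy',\qquad J=z\,\frac{\partial\Phi}{\partial y}(y).
\]
For $0<z<R$ the vector $y'$ is positive and $Jy'<y'$ in every coordinate, so $J$ has spectral radius less than $1$. If $y_1'(R)$ were finite, the same would hold at $z=R$. The implicit function theorem would then continue $y$ analytically through $R$, contrary to Pringsheim's theorem. This proves (1).

In (2) we have $y_j'=O(1/\xi)$ for all $j$, so $y_j(R)$ is finite and $y_j(R)-y_j(z)=O(\xi)$. We show that every $y_j$ is analytic in $\xi$, by induction over the strongly connected components. Let $u$ be the vector of unknowns in one component. Write its equations as $u=z\Psi(u,v)$, where $v$ lists the other unknowns that occur in them. By induction $v$ is analytic in $\xi$. We have
\[
u'=u/z+J_1u'+J_2v',\qquad J_1=z\,\partial\Psi/\partial u,\quad J_2=z\,\partial\Psi/\partial v.
\]
The spectral radius of $J_1(R)$ is at most $1$. If it is less than $1$, then $u$ is analytic in $\xi$ by the implicit function theorem.

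Otherwise $1$ is a simple eigenvalue of the irreducible matrix $J_1(R)$, with a positive left eigenvector $\omega$. Then
\[
\omega u/z+\omega J_2v'=\omega\bigl(J_1(R)-J_1(z)\bigr)u'=O(\xi)\,O(1/\xi)=O(1).
\]
Every column of $J_2(R)$ is nonzero, so $v'$ stays bounded. By (1), each entry of $v$ has radius greater than $R$. Hence $H(z,u)=u-z\Psi(u,v(z))$ is analytic near $(R,u(R))$. At that point $\partial H/\partial u=I-J_1(R)$ has corank one and is annihilated by $\omega$, while $\omega\,\partial H/\partial z<0$. So $H=0$ is locally a nonsingular analytic curve, and its tangent has $z$-component zero. Some coordinate $p$ of $u-u(R)$ is a local parameter on the curve. The points $(z,u(z))$ lie on it as $z\uparrow R$, so $z$ is not constant along it, and $R-z=\kappa p^e+\cdots$ with $\kappa\neq0$ and $e\geq2$. At those points $p=O(\xi)$, which forces $e=2$. Thus $p$, and with it $u$, is analytic in $\xi$.

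The linear term of $y_1$ is nonzero by (1).
\end{proof}

From now on $\perms$ is the class generated by a network or an $(r,s)$-stack, regarded as a machine of width $b$. Let $F(z)=\sum c_nz^n$ be its generating function, with radius of convergence $R>0$. These devices can imitate a single stack. So $\perms$ contains every permutation avoiding $312$, and $R\leq1/4$.

Write $\sigma\oplus\sigma'$ for $\sigma$ followed by a copy of $\sigma'$ on larger values, and $\widehat\sigma$ for $\sigma$ followed by a new least entry. The class $\perms$ is closed under both operations. For the first, concatenate runs. For the second, leave token $1$ at the bottom of the stack while $\sigma$ is generated. An {\em interval} of a permutation is a set of entries that are consecutive in both position and value.

\begin{lem}\label{lem:graft}
To all $\pi,\sigma\in\perms$ and $1\leq i\leq|\pi|$ one can assign a permutation $\pi[i,\sigma]\in\perms$, with a distinguished interval order isomorphic to $\sigma$, so that the following hold.
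\begin{enumerate}
\item Its length is $|\pi|+|\sigma|+d$ for some $0\leq d\leq b$.
\item A given permutation with a given distinguished interval arises from at most $D=(b+1)!$ triples $(\pi,i,\sigma)$.
\item There is a set of at most $|\sigma|+2b$ entries of $\pi[i,\sigma]$ such that the intervals disjoint from it correspond injectively to order isomorphic intervals of $\pi$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix a run for $\pi$ and interrupt it just after token $i$ enters. For an $(r,s)$-stack, generate $\sigma$ on top of the tokens present and then resume. Here $d=0$.

For a network, suppose that $d$ cells are occupied. Each of them is reachable from the entry and has a path to the exit. Send their tokens to the output one at a time along shortest paths, starting with a cell nearest the exit. The cells on each path are then empty, and a token that meets the stack is pushed and at once popped. Next generate $\sigma$, which does not disturb the old contents of the stack. Then refill the same $d$ cells with new tokens along shortest paths, starting with a cell farthest from the entry. Finally resume the run.

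Let $\pi[i,\sigma]$ be the output, so that (1) holds. The copy of $\sigma$ is an interval with values $i+1,\dots,i+|\sigma|$, so it determines $i$ and $\sigma$. The $d$ entries immediately to its left are the tokens removed from the cells, and the $d$ values immediately above it are their replacements. Suppose we know $d$ and which token replaced which. Then we recover $\pi$ by deleting the interval and the $d$ entries to its left, giving each replacement the value of the token it replaced, and renumbering. As $\sum_{d\leq b}d!\leq D$, this proves (2).

For (3), take the interval together with these $2d$ entries. The other entries come from $\pi$, and their positions and values have changed only by the insertion of new positions and new values. So if some of them form an interval now, they formed one in $\pi$.
\end{proof}

\begin{lem}\label{lem:half}
As $z\uparrow R$ we have $F'(z)=O((R-z)^{-1/2})$. In particular $F(R)<\infty$.
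\end{lem}
\begin{proof}
Take $\pi,\sigma,\sigma'\in\perms$ with one entry marked in each, and let $i$ be the marked entry of $\pi$. Form $\pi[i,\widehat\sigma\oplus\widehat{\sigma'}]$, keeping the marks in $\sigma$ and $\sigma'$.

Consider any interval containing both marks. By position, it contains the last entry of $\widehat\sigma$, which is the least. By value, it then contains all of $\widehat\sigma$ and the least entry of $\widehat{\sigma'}$, which is the last. By position again, it contains all of $\widehat{\sigma'}$. So the distinguished interval is the smallest interval containing both marks. It determines $\sigma$ and $\sigma'$, because $\widehat\sigma$ ends at its least entry.

By Lemma~\ref{lem:graft}, each permutation with two marked entries therefore arises at most $D$ times, and its length exceeds $|\pi|+|\sigma|+|\sigma'|$ by at most $b+2$. For $0<z<R$ this gives
\[
z^{b+2}\bigl(zF'(z)\bigr)^3\leq D\,z^2F''(z).
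\]
So on $[R/2,R)$ the derivative of $(F')^{-2}$ is at most $-c$, for some constant $c>0$. As $(F')^{-2}$ is positive, integrating from $z$ to $R$ gives $F'(z)^{-2}\geq c(R-z)$.
\end{proof}

Let $\occ_\tau(\pi)$ be the number of intervals of $\pi$ that are order isomorphic to $\tau$.

\begin{lem}\label{lem:pattern}
For $\tau\in\perms$ and $0<\theta<1$, the series $G(z)=\sum_{\pi\in\perms}\theta^{\occ_\tau(\pi)}z^{|\pi|}$ has radius of convergence greater than $R$.
\end{lem}
\begin{proof}
An entry lies in at most $|\tau|$ intervals of length $|\tau|$. So if $\pi'=\pi[i,\tau]$, then Lemma~\ref{lem:graft}(3) gives $\occ_\tau(\pi')\leq\occ_\tau(\pi)+|\tau|(|\tau|+2b)$. By Lemma~\ref{lem:graft}(2), each $\pi'$ arises from at most $D\occ_\tau(\pi')$ pairs $(\pi,i)$. Since $j\theta^j$ is bounded in $j$, there are constants $C_1,C_2$ with
\[
\sum_{\pi\in\perms}|\pi|\,\theta^{\occ_\tau(\pi)}R^{|\pi|}
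\leq C_1\sum_{\pi'\in\perms}\occ_\tau(\pi')\,\theta^{\occ_\tau(\pi')}R^{|\pi'|}
\leq C_2F(R).
\]
Thus $G'(R)$ is finite, by Lemma~\ref{lem:half}. Being the first entry of an interval order isomorphic to $\tau$ is a first-order property, so $G$ solves a positive system by Theorem~\ref{thm:gfun}(2). By Lemma~\ref{lem:analytic}(1), its radius exceeds $R$.
\end{proof}

One more lemma is needed to exclude periodicity. A {\em streak} is a factor of a permutation of the form $x,x+1,\dots,x+l-1$.

\begin{lem}\label{lem:stretch}
There is an $L$ such that, in any member of $\perms$, replacing a streak of length $L$ by a streak of any length and renumbering gives a member of $\perms$.
\end{lem}
\begin{proof}
Let $L\geq4b+2$, let the streak be $x_1,\dots,x_L$, and fix a run. For $1\leq i\leq L-2b-1$, let $T_i$ be the moment just after $x_i$ leaves. By Lemma~\ref{lem:overlap}, the streak tokens in the pile at $T_i$ are $x_{i+1},\dots,x_{i+c}$ for some $0\leq c\leq2b$. So $x_L$ has not entered by $T_{L-2b-1}$, and from $T_1$ to that moment only streak tokens enter or leave.

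During this period the other tokens in the pile form a fixed set, of size $h$ say. The bottom $\max(h-b,0)$ positions are therefore untouched. They hold no streak token, since the streak tokens present at $T_1$ have all left by $T_{2b+1}$. At each $T_i$, record the state and the list of tokens above these positions, writing $x_{i+j}$ as the symbol $j$. The list consists of at most $2b$ such symbols and a fixed set of at most $b$ other tokens. So the number of possible records is bounded in terms of the machine.

If $L$ is large enough, the records at two moments $T_i$ and $T_{i'}$ with $i<i'$ agree. The factor of the run between them can then be repeated any number of times, and each repetition lengthens the streak by $i'-i$. All other lengths follow because $\perms$ is a class.
\end{proof}

\begin{thm}\label{thm:asym}
Let $\perms$ be the class generated by a network or an $(r,s)$-stack, for example $\perms_k$. There are a constant $C>0$ and an algebraic number $\gamma$ such that the number of permutations of length $n$ in $\perms$ is
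\[
c_n=C\,\gamma^n\,n^{-3/2}\left(1+O(n^{-1})\right).
\]
Every proper subclass of $\perms$ has upper growth rate strictly less than $\gamma$.
\end{thm}
\begin{proof}
Put $\gamma=1/R$, which is algebraic because $R$ is a singularity of $F$. By Theorem~\ref{thm:gfun} and Lemmas~\ref{lem:analytic} and~\ref{lem:half}, near $R$ the function $F$ is a power series in $\sqrt{R-z}$ with nonzero linear term. We claim that $F$ is analytic at every $\zeta\neq R$ with $|\zeta|=R$.

The maximal streaks of a permutation partition its entries. Take $L$ from Lemma~\ref{lem:stretch}, and let $\nu(\pi)$ be the number of maximal streaks of length at least $L$. Let $\perms^\circ$ be the set of members of $\perms$ with no streak longer than $L$. Each member of $\perms$ comes from a unique member of $\perms^\circ$ by lengthening its maximal streaks of length $L$. By Lemma~\ref{lem:stretch}, all such lengthenings lie in $\perms$. So for every $\theta$,
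\begin{equation}\label{eq:streak}
\sum_{\pi\in\perms}\theta^{\nu(\pi)}z^{|\pi|}=\sum_{\pi\in\perms^\circ}z^{|\pi|}\left(\frac{\theta}{1-z}\right)^{\nu(\pi)}.
\end{equation}

Since $|1-\zeta|>1-R$, we can choose $\theta<1$ with $|1-\zeta|^{-1}<\theta/(1-R)$. Let $\tau=21\oplus(12\dots L)\oplus21$, which lies in $\perms$. The middle of an interval order isomorphic to $\tau$ is a maximal streak of length $L$, so $\nu\geq\occ_\tau$. By Lemma~\ref{lem:pattern}, both sides of \eqref{eq:streak} converge at some $R_1$ with $R<R_1<1$. On a small disc about $\zeta$ we have $|z|<R_1$ and $|1-z|^{-1}<\theta/(1-R_1)$. Hence
\[\sum_{\pi\in\perms^\circ}z^{|\pi|}(1-z)^{-\nu(\pi)}\]
converges uniformly on that disc. By \eqref{eq:streak} with $1$ in place of $\theta$, it equals $F$ where $|z|<R$. This proves the claim.

So $R$ is the only singularity of $F$ on its circle of convergence, and singularity analysis \cite[VI.4]{FS} gives the formula for $c_n$.

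Finally, a proper subclass omits some $\tau\in\perms$, so $\occ_\tau$ vanishes on it. By Lemma~\ref{lem:pattern} its generating function has radius greater than $R$.
\end{proof}

Let $\gamma_k$ be the growth rate of $\perms_k$, and $\gamma_\infty$ that of two infinite stacks in series. We have $\gamma_1=4$, and $\gamma_2=2+2\sqrt5$ by \cite{ELR}.

\begin{cor}\label{cor:rates}
The algebraic numbers $\gamma_k$ satisfy $\gamma_1<\gamma_2<\gamma_3<\cdots$ and converge to $\gamma_\infty$.
\end{cor}
\begin{proof}
Consider the permutation $\beta_l=(l+1)\,1\,2\dots l$. The word
\[\rho^k\lambda^k\rho^{k}\lambda\mu^{k+1}\lambda^{k-1}\mu^{k-1}\]
generates $\beta_{2k-1}$ using depth $k$. Conversely, suppose $\beta_l\in\perms_k$. When $l+1$ enters $A$, nothing has been output and $A$ holds at most $k-1$ other tokens. The rest lie in $B$ and increase from top to bottom. The largest of them reached $B$ first, so just before that move they were all in $A$ together. Hence there are at most $k$ of them, and $l\leq2k-1$. It follows that $\beta_{2k+1}\in\perms_{k+1}\setminus\perms_k$, and Theorem~\ref{thm:asym} gives $\gamma_k<\gamma_{k+1}$.

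Closure under $\oplus$ makes all these counting sequences supermultiplicative. By Fekete's lemma, $\gamma_\infty$ exists and $\perms_k$ has at most $\gamma_k^n$ members of length $n$. Let $a_n$ be the number of permutations of length $n$ generated by two infinite stacks. They all lie in $\perms_n$, so $a_n^{1/n}\leq\gamma_n\leq\gamma_\infty$. Now let $n\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} S. Ahal and Y. Rabinovich, On complexity of the subpattern problem, {\em SIAM J. Discrete Math.} 22 (2008), 629--649.

\bibitem{AA} M. H. Albert and M. D. Atkinson, Simple permutations and pattern restricted permutations, {\em Discrete Math.} 300 (2005), 1--15.

\bibitem{AAL} M. H. Albert, M. D. Atkinson and S. Linton, Permutations generated by stacks and deques, {\em Ann. Comb.} 14 (2010), 3--16.

\bibitem{AAR} M. H. Albert, M. D. Atkinson and N. Ru\v{s}kuc, Regular closed sets of permutations, {\em Theoret. Comput. Sci.} 306 (2003), 85--100.

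\bibitem{AM} R. Alur and P. Madhusudan, Visibly pushdown languages, {\em Proc. STOC 2004}, 202--211.

\bibitem{Atkinson} M. D. Atkinson, Generalized stack permutations, {\em Combin. Probab. Comput.} 7 (1998), 239--246.

\bibitem{ALT} M. D. Atkinson, M. J. Livesey and D. Tulley, Permutations generated by token passing in graphs, {\em Theoret. Comput. Sci.} 178 (1997), 103--118.

\bibitem{BD} C. Banderier and M. Drmota, Formulae and asymptotics for coefficients of algebraic functions, {\em Combin. Probab. Comput.} 24 (2015), 1--53.

\bibitem{BP} M. Boja\'nczyk and Mi. Pilipczuk, Definability equals recognizability for graphs of bounded treewidth, {\em Proc. LICS 2016}; arXiv:1605.03045.

\bibitem{Braunfeld} S. Braunfeld, Decidability in geometric grid classes of permutations, arXiv:2308.04201.

\bibitem{CE} B. Courcelle and J. Engelfriet, {\em Graph Structure and Monadic Second-Order Logic}, Cambridge University Press, 2012.

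\bibitem{DFJ} B. Durhuus, J. Fr\"ohlich and T. Jonsson, Critical behaviour in a model of planar random surfaces, {\em Nuclear Phys. B} 240 (1984), 453--480.

\bibitem{Elder} M. Elder, Permutations generated by a stack of depth 2 and an infinite stack in series, {\em Electron. J. Combin.} 13 (2006), R68.

\bibitem{EG} M. Elder and Y. K. Goh, Permutations sorted by a finite and an infinite stack in series, {\em Proc. LATA 2018}; arXiv:1711.06040.

\bibitem{ELR} M. Elder, G. Lee and A. Rechnitzer, Permutations generated by a depth 2 stack and an infinite stack in series are algebraic, {\em Electron. J. Combin.} 22(2) (2015); arXiv:1407.4248.

\bibitem{Epstein} D. B. A. Epstein, J. W. Cannon, D. F. Holt, S. V. F. Levy, M. S. Paterson and W. P. Thurston, {\em Word Processing in Groups}, Jones and Bartlett, 1992.

\bibitem{FS} P. Flajolet and R. Sedgewick, {\em Analytic Combinatorics}, Cambridge University Press, 2009.

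\bibitem{JO} V. Jel\'inek and M. Opler, Monadic second-order logic of permutations, arXiv:2511.02386.

\bibitem{Kesten} H. Kesten, On the number of self-avoiding walks, {\em J. Math. Phys.} 4 (1963), 960--969.

\bibitem{Knuth} D. E. Knuth, {\em The Art of Computer Programming, Vol. 1}, Addison-Wesley, 1968.

\bibitem{Panholzer} A. Panholzer, Gr\"obner bases and the defining polynomial of a context-free grammar generating function, {\em J. Autom. Lang. Comb.} 10 (2005), 79--97.

\bibitem{PR} A. Pierrot and D. Rossin, 2-stack sorting is polynomial, {\em Theory Comput. Syst.} 60 (2017), 552--579.

\bibitem{TW} J. W. Thatcher and J. B. Wright, Generalized finite automata theory with an application to a decision problem of second-order logic, {\em Math. Systems Theory} 2 (1968), 57--81.

\bibitem{Vatter} V. Vatter, An assortment of problems in permutation patterns: unimodality, equivalence, derangements, and sorting, arXiv:2602.16355.

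\bibitem{Zou} K. Zou, Y. Wang, Y. Chang, Y. Wang and O. Ku\v{z}elka, Exact counting and sampling of labeled graphs of bounded treewidth with MSO properties, arXiv:2612.00871.

\end{thebibliography}

\end{document}
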